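\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Games}{\mathbf{Games}}
\newcommand{\Dep}{\mathbf{Dep}}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\intp}[1]{\llbracket #1\rrbracket}
\newcommand{\Ax}{\textup{(Ax)}}
\newcommand{\EL}{\textup{($\exists$-L)}}
\newcommand{\AL}{\textup{($\forall$-L)}}
\newcommand{\ER}{\textup{($\exists$-R)}}
\renewcommand{\paragraph}[1]{\bigskip\noindent\textbf{#1}\;}

\title{Presenting First-Order Strategies by Cut Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The dependencies that proofs create between first-order quantifiers form a
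  monoidal category of games and strategies. Mimram showed that this category is
  presented by a qualitative bicommutative bialgebra together with a dual
  object. His proof brings diagrams into canonical form through a long case
  analysis. We give a short and self-contained proof of the same theorem. Every
  diagram is built by four rules which mimic the sequent calculus, and showing
  this requires only the interchange and zig-zag laws. An induction on the games
  then shows that each strategy comes from exactly one morphism. The bialgebra
  laws enter only through the presentation of relations, which we also prove.
\end{abstract}

A proof of a sequent between two strings of quantifiers receives some variables
and supplies some witnesses. In the game semantics of Mimram~\cite{M08}, the
former are the moves of \emph{Opponent}, the latter are the moves of
\emph{Proponent}, and a \emph{strategy} records which variables occur in which
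witnesses. These dependencies must not form a cycle with the order of the
quantifiers. Thus the usual proof of
\[
  \exists x.\forall y.Q(x,y)\quad\vdash\quad\forall y.\exists x.Q(x,y)
\]
gives a strategy, whereas the dependencies needed for the converse sequent are
cyclic.

The main theorem of~\cite{M08} describes the resulting category $\Games$ by
generators and equations: the universal quantifier $O$ is a qualitative
bicommutative bialgebra, the existential quantifier $P$ is its left dual, and
nothing else is needed. The purpose of this article is to prove this theorem more
simply. The difficulty is visible in the example above. There is a crossing from
$PO$ to $OP$ but none in the other direction, and $P$ is dual to $O$ on one side
only. One therefore cannot sort and bend all the wires of a diagram so as to turn
it into a matrix.

\paragraph{Sequentializing instead of rewriting.}
The original proof introduces canonical forms, built from ``stairs'' of crossings
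of three kinds, and derives a list of equations mixing the two polarities. It
must then show that each of thirteen generators, applied at any position to any
canonical form, yields a canonical form again. In~\cite{M08} this analysis is
displayed for one generator in the case of a single polarity, and the general
case is left to analogy. The later versions~\cite{M09,M11} keep the method of
canonical forms.

We organize the argument around the \emph{first move} that a strategy can play. A
leading Opponent move can be passed from the source to the target by duality.
Once this is done, there are at most two candidates for the next move, one on
each side, and acyclicity says that one of them is ready to be played. If both
are, the two choices commute. No stairs are needed, nor any equation about the
Proponent bialgebra or the mixed crossing.

\paragraph{Contexts as wires.}
It remains to see that a \emph{diagram} also has a first move. We read a morphism
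with target $O^nB$ as a proof of $B$ in a context of $n$ variables, and a
morphism between powers of $O$ as a substitution. The rules for quantifiers then
become operations on diagrams. Since these rules absorb arbitrary substitutions,
cut elimination (Lemma~\ref{lem:cut}) never has to look inside one, and its only
principal case is a zig-zag.

\section{Presentations of monoidal categories}
\subsection{Conventions}
Monoidal categories and functors are strict. We write the tensor product by
\emph{juxtaposition} and its unit as $I$. Composition is always written $\circ$,
and an object also stands for its identity. The \emph{interchange law} for
$f:A\to B$ and $g:C\to D$ thus reads
\[
  (Bg)\circ(fC)=(fD)\circ(Ag).
\]
An \emph{equational theory} consists of atomic types, generators whose sources
and targets are words of atomic types, and equations. It generates a monoidal
category, namely the free one on the generators modulo the equations. Every
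morphism of this category is a possibly empty composite of morphisms $XgY$, where
$g$ is a generator and $X$, $Y$ are words. The theory \emph{presents} the
categories monoidally equivalent to the one it generates.

\subsection{Methods for establishing a presentation}
The canonical forms of~\cite{M08} follow Burroni~\cite{Bur} and
Lafont~\cite{Laf03}. We follow instead Lambek's idea of describing free
categories by cut elimination~\cite{Lam}. Preller and Lambek~\cite{PL} give a
cut-free description of the compact 2-category generated by a category. Duals
have been freely adjoined to a monoidal category by Delpeuch~\cite{Del} and by
Coulembier, Street and Van den Bergh~\cite{CSV}. Both works prove that the
original category embeds fully faithfully, and the latter also computes the
hom-sets having one end in it. Here we need all the hom-sets, and we use none of
these results.

Our rules are modelled on the sequent calculus of~\cite{M08}. The permutations
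between its rules serve there, and in~\cite{M11}, to motivate the definition of
strategies; we use them inside the presented category to carry out the proof.
Applying invertible rules first is familiar from focusing~\cite{And}, and
removing a minimal move is familiar from the sequentialization of proof nets.

\section{The algebraic structures}
\subsection{Bialgebras}
Given a morphism $\gamma:OO\to OO$, write $c_{m,n}:O^mO^n\to O^nO^m$ for the
$m\times n$ grid of copies of $\gamma$ which takes $m$ wires across $n$ wires.
Thus $c_{0,n}$ and $c_{n,0}$ are identities, $c_{1,1}=\gamma$, and by interchange
the grid can be cut in either direction:
\begin{equation}\label{eq:grid}
  c_{m+m',n}=(c_{m,n}O^{m'})\circ(O^mc_{m',n}),
  \qquad
  c_{m,n+n'}=(O^nc_{m,n'})\circ(c_{m,n}O^{n'}).
\end{equation}

\begin{definition}\label{def:R}
  The theory $\mathfrak{R}$ of \emph{qualitative bicommutative bialgebras} has
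  one atomic type $O$ and five generators
  \[
    \mu:OO\to O,\quad \eta:I\to O,\quad \delta:O\to OO,\quad
    \varepsilon:O\to I,\quad \gamma:OO\to OO.
  \]
  Its equations are the following.
  \begin{enumerate}
  \item $\gamma\circ\gamma=\id$, and for each of the five generators
    $g:O^m\to O^n$,
    \begin{equation}\label{eq:slide}
      c_{n,1}\circ(gO)=(Og)\circ c_{m,1},
      \qquad
      c_{1,n}\circ(Og)=(gO)\circ c_{1,m}.
    \end{equation}
  \item $(\mu,\eta)$ is a monoid with $\mu\circ\gamma=\mu$, and
    $(\delta,\varepsilon)$ is a comonoid with $\gamma\circ\delta=\delta$.
  \item $\delta\circ\mu=(\mu\mu)\circ(O\gamma O)\circ(\delta\delta)$, \
    $\varepsilon\circ\mu=\varepsilon\varepsilon$, \ $\delta\circ\eta=\eta\eta$ \
    and \ $\varepsilon\circ\eta=\id_I$.
  \item $\mu\circ\delta=\id_O$.
  \end{enumerate}
  We write $\cR$ for the category it generates.
\end{definition}

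For $g=\gamma$, \eqref{eq:slide} is the Yang--Baxter equation. For the other
generators it gives the laws of symmetric monoids and comonoids of~\cite{M08}.

\subsection{Duals}
An object $P$ is \emph{left dual} to $O$ when we are given $u:I\to OP$ and
$e:PO\to I$ satisfying the \emph{zig-zag laws}
\[
  (Oe)\circ(uO)=\id_O,\qquad (eP)\circ(Pu)=\id_P.
\]
Nesting $n$ copies gives $u_n:I\to O^nP^n$ and $e_n:P^nO^n\to I$. The \emph{mate}
of $r:O^m\to O^n$ is
\[
  r^*=(e_nP^m)\circ(P^nrP^m)\circ(P^nu_m)\;:\;P^n\to P^m.
\]
We shall mostly bend a single wire. For $r:O^kO\to O^n$ we put
\[
  \widehat r=(rP)\circ(O^ku)\;:\;O^k\to O^nP.
\]
The first zig-zag law and interchange give, for all $s:O^n\to O^{n'}$ and
$t:O^{k'}\to O^k$,
\begin{equation}\label{eq:hat}
  (O^ne)\circ(\widehat r\,O)=r,
  \qquad
  (sP)\circ\widehat r=\widehat{s\circ r},
  \qquad
  \widehat r\circ t=\widehat{r\circ(tO)},
  \qquad
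  O\,\widehat r=\widehat{Or}.
\end{equation}

\section{Presenting relations}
Let $\Rel$ be the category whose morphisms $m\to n$ are the relations between $m$
\emph{inputs} and $n$ \emph{outputs}, with disjoint union as tensor product.
Interpret $O$ by $1$, the generators $\mu$ and $\delta$ by the full relations,
$\eta$ and $\varepsilon$ by the empty ones, and $\gamma$ by the transposition.
The two sides of each equation of $\mathfrak{R}$ link the same inputs to the same
outputs, so we get a monoidal functor $\intp{-}:\cR\to\Rel$.

The next theorem is well known; see~\cite{Laf95,Pir,Lack,M08} for it and its
variant with multiplicities. We prove it by the standard argument which
identifies $\cR$ with the Lawvere theory of semilattices. This uses an elementary
observation of Fox~\cite{Fox}: \emph{in a symmetric monoidal category, the tensor
product of cocommutative comonoids is their cartesian product in the category of
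cocommutative comonoids}. The projections are given by the counits and the
diagonals by the comultiplications.

\begin{theorem}\label{thm:rel}
  The functor $\intp{-}:\cR\to\Rel$ is an isomorphism.
\end{theorem}
\begin{proof}
  By \eqref{eq:slide} and \eqref{eq:grid}, the family $c_{m,n}$ is natural in
  each variable with respect to the generators, and then with respect to their
  tensor products and composites. Moreover $c_{n,m}\circ c_{m,n}=\id$, because
  $\gamma\circ\gamma=\id$. So $\cR$ is symmetric monoidal, and each $O^n$ is a
  cocommutative comonoid, as a tensor power of $O$.

  The generators $\delta$, $\varepsilon$, $\gamma$ are comonoid morphisms, as for
  any cocommutative comonoid, and so are $\mu$ and $\eta$ by the third group of
  equations. Hence all morphisms of $\cR$ are comonoid morphisms. By Fox's
  observation, $O^n$ is the $n$-fold cartesian product of $O$ in $\cR$, with
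  projections $p_j=\varepsilon^{j-1}O\,\varepsilon^{n-j}$. A morphism
  $f:O^m\to O^n$ thus amounts to an arbitrary $n$-tuple of \emph{components}
  $p_j\circ f:O^m\to O$.

  The set $\cR(O^m,O)$ is a commutative monoid under
  $x+y=\mu\circ\langle x,y\rangle$, with unit $0=\eta\circ\varepsilon^m$. It is
  idempotent, since $x+x=\mu\circ\delta\circ x=x$. The components of an identity
  are the projections. Composing a morphism with $O^agO^b$, for a generator $g$,
  either adds two components, inserts $0$, repeats a component, drops one, or
  swaps two. Therefore every component of every morphism is of the form
  $\sum_{i\in S}p_i$ for some set $S$ of inputs. If the $j$-th component of $f$
  is this sum, then $S$ is the set of inputs which $\intp f$ links to the output
  $j$. So $\intp f$ determines $f$, and every relation is obtained.
\end{proof}

\section{Presenting first-order strategies}
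\subsection{Games and their strategies}
The objects of $\Games$ are the \emph{filiform games} of~\cite{M08}, that is,
finite total orders of polarized moves. We identify them with words over
$\{O,P\}$, and their tensor product is concatenation.

Given two words $A$ and $B$, the \emph{moves} are the occurrences of letters in
$A$ and in $B$. The \emph{Opponent moves} are the $P$'s of $A$ and the $O$'s of
$B$. The others are the \emph{Proponent moves}.

\begin{definition}
  A \emph{dependency relation} $\sigma:A\to B$ is a set of edges, each going from
  an Opponent move to a Proponent move, which it is said to \emph{justify}. The
  \emph{graph} of $\sigma$ consists of these edges, together with an edge from
  each letter of $A$ or $B$ to each later letter of the same word. We say that
  $\sigma$ is a \emph{strategy} when its graph is acyclic.
\end{definition}

The composite of $\sigma:A\to B$ and $\tau:B\to C$ has an edge between two moves
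of $A$ or $C$ whenever a nonempty directed path of $\sigma\cup\tau$ leads from
the first to the second. Both bracketings of a triple composite consist of the
paths in the union of the three relations, so composition is associative. The
identity joins the two copies of each letter, from the Opponent copy to the
Proponent copy. With disjoint union as tensor product, dependency relations form
a monoidal category $\Dep$. This is a variant of the Int construction~\cite{JSV}
on $\Rel$.

As in~\cite{M08}, we define $\Games$ as the smallest subcategory of $\Dep$
containing all strategies. We do not assume that strategies are closed under
composition.

\subsection{The theory of strategies}
\begin{definition}[\cite{M08}]\label{def:G}
  The theory $\mathfrak{G}$ has atomic types $O$ and $P$ and thirteen generators:
  \begin{itemize}
  \item $\mu,\eta,\delta,\varepsilon,\gamma$, subject to the equations of
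    $\mathfrak{R}$;
  \item $u:I\to OP$ and $e:PO\to I$, which make $P$ left dual to $O$;
  \item six further generators, subject to the equations
    \begin{gather*}
      \mu^P=\delta^*,\qquad \eta^P=\varepsilon^*,\qquad \delta^P=\mu^*,\qquad
      \varepsilon^P=\eta^*,\qquad \gamma^P=\gamma^*,\\
      \gamma^{OP}=(eOP)\circ(P\gamma P)\circ(POu)\;:\;PO\to OP.
    \end{gather*}
  \end{itemize}
  We write $\cG$ for the category it generates.
\end{definition}

In~\cite{M08}, the first five generators carry a superscript $O$, and $u$ and $e$
are called $\eta^{OP}$ and $\varepsilon^{OP}$.

The generators are interpreted in $\Dep$ as follows. The multiplications, the
comultiplications, $u$ and $e$ have all possible edges. The morphisms
$\eta,\varepsilon,\eta^P,\varepsilon^P$ have none. Each of the three crossings
joins its first input with its second output, and its second input with its first
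output. The equations of $\mathfrak{R}$ hold because the full subcategory of
$\Dep$ on the powers of $O$ is $\Rel$, with edges directed from outputs to
inputs. In each zig-zag there is a single path, which gives the identity. In the
last six equations, $u$ and $e$ prolong each edge of the Opponent generator on
the right into the corresponding edge of the generator on the left. We thus have
a monoidal functor
\[
  \intp{-}:\cG\to\Dep
\]
which is the identity on objects.

A \emph{substitution} is a morphism $O^m\to O^n$ of $\cG$ built from
$\mu,\eta,\delta,\varepsilon,\gamma$ and identities. By Theorem~\ref{thm:rel},
\emph{every relation is the interpretation of exactly one substitution}. A
morphism is \emph{elementary} when it has the form $XgY$, where $g$ is a
substitution, $u$ or $e$. The last six generators are defined in terms of the
others, so every morphism of $\cG$ is a composite of elementary ones.

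\subsection{Cut elimination}
A morphism of $\cG$ is \emph{cut-free} when it can be derived by the following
rules, where $r$ ranges over substitutions of the indicated type.
\begin{gather*}
  \frac{r:I\to O^n}{r:I\to O^n}\;\Ax
  \qquad\qquad
  \frac{f:A\to OB}{(eB)\circ(Pf):PA\to B}\;\EL
  \\[2ex]
  \frac{f:A\to O^kB\qquad r:OO^k\to O^n}{(rB)\circ(Of):OA\to O^nB}\;\AL
  \qquad
  \frac{f:A\to O^kB\qquad r:O^kO\to O^n}{(\widehat r\,B)\circ f:A\to O^nPB}\;\ER
\end{gather*}
No rule is needed for $\forall$ on the right, since $O^n(OB)=O^{n+1}B$. In \AL{}
we may and shall assume that $B$ does not begin with $O$: otherwise replace $r$
by $rO$, which changes neither $f$ nor the conclusion. Thus in \Ax, \AL{} and
\ER, the word $O^n$ is the longest prefix of $O$'s of the target.

\begin{lemma}\label{lem:cut}
  Every morphism of $\cG$ is cut-free.
\end{lemma}
\begin{proof}
  Since $O^ju=\widehat{\id}_{O^{j+1}}$, the rule \ER{} shows that
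  \begin{equation}\label{eq:cup}
    \text{if $f:A\to O^jY$ is cut-free, then so is $(O^juY)\circ f$.}
  \end{equation}
  Identities are cut-free, by induction on the word. Indeed, $\id_I$ is an axiom,
  $\id_{OA}$ follows from $\id_A$ by \AL{} with $r=\id_O$, and
  $\id_{PA}=(ePA)\circ(PuA)$ follows from $\id_A$ by \eqref{eq:cup} and \EL.

  It is now enough to prove that $h\circ f$ is cut-free whenever $f$ is cut-free
  and $h=XgY$ is elementary. We do so by induction on the derivation of $f$, for
  all $h$ at once. Write the target of $f$ as $O^nC$, where $C$ does not begin
  with $O$. If $X$ is a power of $O$ and $g=u$, then \eqref{eq:cup} applies.
  Otherwise $h$ has one of three forms:
  \begin{itemize}
  \item[(a)] $h=sC$ for a substitution $s$, if $X$ is a power of $O$ and $g$ is a
    substitution;
  \item[(b)] $h=O^neD$ with $C=POD$, if $X$ is a power of $O$ and $g=e$;
  \item[(c)] $h=O^nPh'$ with $h'$ elementary, if $X$ contains a $P$.
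  \end{itemize}
  Consider the last rule in the derivation of $f$, and call $f'$ its cut-free
  premise, if there is one.

  \smallskip\noindent\Ax\ Here $C$ is empty, so $h$ has form (a) and $h\circ f$
  is an axiom.

  \smallskip\noindent\EL\ Here $f=(eB)\circ(Pf')$. Writing $h:B\to B'$,
  interchange gives
  \[
    h\circ f=(eB')\circ\bigl(P((Oh)\circ f')\bigr).
  \]
  We conclude by the induction hypothesis and \EL.

  \smallskip\noindent\AL\ Here $f=(rC)\circ(Of')$. In case (a), $h\circ f$
  follows from $f'$ by the same rule, with $s\circ r$ in place of $r$. In cases
  (b) and (c), $h=O^nh''$ with $h'':C\to C'$ elementary, and interchange gives
  \[
    h\circ f=(rC')\circ\bigl(O((O^kh'')\circ f')\bigr).
  \]
  We conclude by the induction hypothesis and \AL.

  \smallskip\noindent\ER\ Here $f=(\widehat r\,B)\circ f'$ and $C=PB$. By
  \eqref{eq:hat} and interchange, $h\circ f$ equals
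  \[
    \text{(a)}\ \ (\widehat{s\circ r}\,B)\circ f',
    \qquad
    \text{(b)}\ \ (rD)\circ f',
    \qquad
    \text{(c)}\ \ (\widehat r\,B')\circ(O^kh')\circ f',
  \]
  where $B'$ is the target of $h'$. The first is cut-free by \ER, the second by
  the induction hypothesis, and the third by the induction hypothesis followed by
  \ER.
\end{proof}

\subsection{Sequentialization}
For $S\subseteq\{1,\dots,n\}$, let $a_S:OO^n\to O^n$ and $b_S:O^nO\to O^n$ be the
substitutions whose relations are the identity on $O^n$ and link the extra input
to the outputs in $S$. For $g:A\to O^nB$, define
\[
  L_S(g)=(a_SB)\circ(Og):OA\to O^nB,
  \qquad
  R_S(g)=(\widehat{b_S}\,B)\circ g:A\to O^nPB.
\]

\begin{lemma}\label{lem:moves}
  \leavevmode
  \begin{enumerate}
  \item Each of $\intp{L_S(g)}$ and $\intp{R_S(g)}$ is $\intp g$ with one new
    Proponent move, whose justifiers are the letters of $O^n$ indexed by $S$.
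  \item A conclusion of \AL{} has the form $L_S(g)$, and a conclusion of \ER{}
    has the form $R_S(g)$, with the same $n$ as in the rule.
  \item $L_S(R_T(g))=R_T(L_S(g))$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Both $\intp{a_S}$ and $\intp{\widehat{b_S}}$ consist of the identity on
  $O^n$ and of an edge from each output in $S$ to the extra letter.

  (2) Given $r:OO^k\to O^n$, let $S$ be the set of outputs linked to its first
  input, and let $r_0:O^k\to O^n$ be the substitution obtained by deleting this
  input. Then $r=a_S\circ(Or_0)$, because both sides denote the same relation.
  Hence $(rB)\circ(Of)=L_S((r_0B)\circ f)$. In the same way, any
  $r:O^kO\to O^n$ is of the form $b_S\circ(r_0O)$, and then
  $(\widehat r\,B)\circ f=R_S((r_0B)\circ f)$ by \eqref{eq:hat}.

  (3) By \eqref{eq:hat}, the two sides are $(\widehat r\,B)\circ(Og)$ with
  $r=a_S\circ(Ob_T)$ and $r=b_T\circ(a_SO)$ respectively. These two substitutions
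  $OO^nO\to O^n$ denote the same relation: it is the identity on $O^n$, and links
  the first input to $S$ and the last one to $T$. They are therefore equal.
\end{proof}

\begin{theorem}\label{thm:main}
  The functor $\intp{-}$ is an isomorphism of monoidal categories from $\cG$ onto
  $\Games$. In particular, $\mathfrak{G}$ presents $\Games$.
\end{theorem}
\begin{proof}
  We prove that \emph{a dependency relation $\sigma:A\to B$ has exactly one
  preimage in $\cG(A,B)$ if it is a strategy, and none otherwise}. The functor is
  then faithful and its image is the collection of strategies. This collection is
  consequently a monoidal subcategory of $\Dep$, and so it is $\Games$. We argue
  by induction on the length of $A$ plus the number of $P$'s in $B$.

  \medskip\noindent\emph{Suppose that $A=PA'$.} By the zig-zag laws, the map
  $g\mapsto(eB)\circ(Pg)$ is a bijection $\cG(A',OB)\to\cG(PA',B)$, with inverse
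  $f\mapsto(Of)\circ(uA')$. In $\Dep$, the same formula is the bijection which
  turns the first letter of $OB$ into the first letter of $PA'$ and keeps all
  justifications. In either position this letter is an Opponent move at the
  beginning of its word. It has no incoming edge, so it lies on no cycle, and the
  rest of the graph is unchanged. The bijection thus preserves and reflects
  strategies, and the claim follows from the induction hypothesis for $(A',OB)$.

  \medskip\noindent\emph{Suppose that $A$ does not begin with $P$.} Write
  $B=O^nC$, where $C$ does not begin with $O$, and call $O^n$ the \emph{context}.
  If $A$ and $C$ are both empty, the only dependency relation is the empty one,
  which is a strategy. By Lemma~\ref{lem:cut} every morphism $I\to O^n$ is a
  substitution, as only \Ax{} can derive it, and there is exactly one such
  substitution.

  Assume now that $A$ or $C$ is nonempty. The \emph{heads} are the first letter
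  of $A$ and the first letter of $C$, when they exist. They are Proponent moves.
  A head $m$ is \emph{ready} when the set $S$ of its justifiers in $\sigma$ lies
  in the context. We then write $K_m$ for $L_S$ if $m$ is in $A$, and for $R_S$
  if $m$ is in $C$. We also write $\sigma\setminus m$ for the dependency relation
  obtained by erasing $m$, to which the induction hypothesis applies. We make
  three observations.
  \begin{itemize}
  \item[(i)] \emph{The preimages of $\sigma$ are the morphisms $K_m(g)$, where
    $m$ is a ready head and $g$ is a preimage of $\sigma\setminus m$.} Indeed, by
    Lemma~\ref{lem:cut} a morphism $A\to B$ is the conclusion of a rule, which
    can be neither \Ax{} nor \EL. It remains to apply parts (2) and (1) of
    Lemma~\ref{lem:moves}.
  \item[(ii)] \emph{If $m$ is ready, then $\sigma$ is a strategy if and only if
    $\sigma\setminus m$ is one.} Indeed, every edge of the graph which ends at
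    $m$ or in the context starts in the context. So no cycle passes through $m$.
  \item[(iii)] \emph{A strategy has a ready head.} Indeed, by acyclicity some
    move outside the context has no predecessor outside the context. This move is
    a head, and it is ready.
  \end{itemize}
  If $\sigma$ is not a strategy, then it has no preimage, by (i), (ii) and the
  induction hypothesis. If $\sigma$ is a strategy, the same facts show that each
  ready head provides exactly one preimage and that there are no others. By (iii)
  there is at least one ready head.

  It remains to compare the two preimages when there are two ready heads $m$ and
  $m'$. Erasing both leaves a strategy, which has a preimage $g$ by induction. By
  Lemma~\ref{lem:moves}(1), $K_{m'}(g)$ is the preimage of $\sigma\setminus m$
  and $K_m(g)$ is the preimage of $\sigma\setminus m'$. The two preimages of
  $\sigma$ are therefore $K_m(K_{m'}(g))$ and $K_{m'}(K_m(g))$, which are equal
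  by Lemma~\ref{lem:moves}(3).
\end{proof}

The proof shows that every morphism of $\Games$ is a strategy, so we recover the
consequence drawn in~\cite{M08}.

\begin{corollary}
  Strategies are closed under composition and tensor product.
\end{corollary}

\section{Conclusion}
We have derived the presentation of $\Games$ from three separate facts. The
bialgebra laws identify substitutions with relations. The zig-zag laws give every
diagram a first move. Acyclicity gives every strategy a first move, and the
choice of this move is immaterial.

The proof of Lemma~\ref{lem:cut} uses no equation between substitutions. It
therefore applies unchanged when a left dual is freely adjoined to the generating
object of any monoidal theory with one atomic type. The argument does rely on
games being words, which leaves at most two heads to compare. We have not
addressed the extension to formulas with connectives, proposed in~\cite{M08},
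where games become trees.

\end{document}
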